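\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def \Rm {\mathbb R}
\def \Qm {\mathbb Q}
\def \Km {\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}

\title[Hybrid inverse problems with $2M+1$ internal functionals]{Hybrid inverse problems: $2M+1$ internal functionals determine $M$ unknown coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantitative step of a hybrid imaging modality asks for the coefficients of an elliptic equation, given internal functionals of these coefficients and of finitely many solutions. We treat this question for real, scalar, second-order equations in dimension $n\geq3$ and for functionals that are homogeneous polynomials in the solution and its gradient. The equation and the functional may both depend on $M$ unknown functions. Functionals that involve the gradient through a single directional derivative have to be excluded.

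For every smooth medium, we prove that $2M+1$ random boundary conditions almost surely determine the unknown functions up to a gauge transformation, with H\"older stability. The result is global for the nonlinear problem and holds on every subdomain. It requires neither ellipticity of the coupled system nor any boundary information. The linearized problem is injective modulo the same gauge. In general, $M$ functionals do not suffice.

In particular, five functionals determine the diffusion and absorption coefficients in ultrasound modulated optical tomography, and thirteen power densities, or thirteen magnitudes of current densities, determine an anisotropic conductivity in dimension three.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hybrid imaging methods probe a medium with two interacting waves. One of them is sensitive to the properties of the tissue, and the other localizes the measurement. After a first inversion, which we take for granted, each experiment yields a function defined inside the medium. This internal functional depends on the unknown coefficients and on the solution of an elliptic equation whose boundary condition, the illumination, is chosen by the experimenter. It remains to decide whether the functionals determine the coefficients, how stably they do so, and how many illuminations are needed. Surveys may be found in \cite{AC-18,B-IO-12}.

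For several specific functionals, these questions have been answered by explicit formulas. See \cite{BU-13} for functionals proportional to the solution, \cite{BGM-14} for current densities, and \cite{BBMT-13,CFGK-09,MB-13,MR-18} for power densities. Each formula is tailored to one functional and requires that certain determinants of solutions do not vanish. In dimension three, no prescribed illumination avoids critical points for all media \cite{ABD-17}, but such constraints can be met by generic or random illuminations \cite{A-22,AC-22}.

A general approach was proposed by Bal \cite{B-14}, following work of Kuchment and Steinhauer \cite{KS-12}. With $M$ unknown coefficients and $J$ experiments, the equations and the data form a system of $2J$ nonlinear equations for $J+M$ functions. If its linearization is elliptic, then it satisfies optimal estimates modulo a finite dimensional kernel. In \cite{B-14}, the kernel is removed by unique continuation from Cauchy data, under further assumptions, and uniqueness for the nonlinear problem follows near a given medium. This program was carried out for ultrasound modulated optical tomography in \cite{BM-14}, where injectivity of the linearization is proved for well-chosen illuminations and an open dense set of coefficients. Generic linearized uniqueness for other modalities is obtained in \cite{KS-15}.

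This paper shows that redundancy alone implies global uniqueness and stability. We consider a general second-order equation in dimension $n\geq3$ and a general homogeneous functional of $(u,\nabla u)$. Theorem \ref{thm:main} states that, for \emph{every} smooth medium, $J=2M+1$ random illuminations almost surely determine the equation and the functional up to the substitution $u\to\rho u$, with H\"older stability. The competing medium need not be close to the true one. The linearized system need not be elliptic, and no Cauchy data are used. The functional itself may be unknown, at the cost of counting its coefficients among the $M$ unknowns. Theorem \ref{thm:linear} is the corresponding result for the linearization. Both theorems are stated in section \ref{sec:setting}.

The number $2M+1$ is familiar from Whitney's embedding theorem. Sontag \cite{S-02} proved that $2r+1$ generic experiments identify $r$ real parameters of an analytic system. Results of this type for inverse problems with finite dimensional unknowns appear in \cite{APSS-26,ASS-26}, and H\"older stability is derived from uniqueness in that setting in \cite{C-26}. For ordinary differential equations with one unknown function, generic systems with three outputs are identifiable \cite{BG-03}. Here the model is not generic, the unknowns are functions of $n$ variables, and the only freedom lies in the illuminations, which are functions of $n-1$ variables.

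In section \ref{sec:formal}, we therefore count functions of $n-1$ variables, by means of differential algebra \cite{J-69,K-73}. This theory has been used to identify constant parameters; see \cite{BHOPRS-25,OPPS-22} and their references. We show that one of the $2M+1$ experiments can be decoupled from the competing medium, and that such an experiment forces the two media to be equivalent. That a generic redundant system should be solvable by differentiation and algebra alone is an idea of Gromov \cite[\S 2.3.8]{G-86}, although his results are not used. Section \ref{sec:nonlinear} converts the algebraic statement into a stability estimate. One lemma on differential operators is proved in the appendix.

The theory is applied to quadratic functionals in section \ref{sec:quadratic}. We obtain global uniqueness and stability for the model of ultrasound modulated optical tomography of \cite{BM-14,BS-10}, for power densities with an unknown coupling coefficient, and for anisotropic conductivities from either power densities or magnitudes of current densities. For the latter data, the conformal class of the conductivity is assumed to be known in \cite{HMN-14}. Our H\"older exponent is not explicit. When an explicit formula is available, it gives better stability and often needs fewer illuminations.

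\section{Inverse problems with polynomial internal functionals}
\label{sec:setting}

\subsection{Equations and measurements}

Let $X\subset\Rm^n$, $n\geq3$, be a bounded connected open set with smooth boundary. All functions are real-valued. For $1\leq j\leq J$, we consider
\begin{equation}\label{eq:pde}
 Lu_j:=\nabla\cdot A\nabla u_j+b\cdot\nabla u_j+cu_j=0\quad\mbox{in } X,\qquad u_j=f_j\quad\mbox{on }\partial X,
\end{equation}
with $A$ a symmetric matrix, and the internal functionals
\begin{equation}\label{eq:fct}
 H_j=m[u_j]:=m(u_j,\nabla u_j)\quad\mbox{in } X.
\end{equation}
Here $m(v,p)$ is a homogeneous polynomial of degree $r\geq1$ in $(v,p)\in\Rm\times\Rm^n$, of degree at most $e$ in $p$, with variable coefficients. We denote by $m_e$ its part of degree exactly $e$ in $p$, and by $|m_e|$ the Euclidean norm of the coefficients of $m_e$.

The unknown is $\gamma=(\gamma_1,\dots,\gamma_M):\bar X\to\Rm^M$. We assume that the entries of $A$, $b$, $c$ and the coefficients of $m$ are polynomials of degree at most $g$ in $\gamma(x)$. The coefficients of these polynomials are given functions in $C^\infty(\bar X)$, which we call the \emph{known coefficients}. The list $(n,M,r,e,g)$ is the \emph{type} of the problem. Objects attached to a second medium $\tilde\gamma$ carry a tilde.

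\begin{definition}\label{def:adm}
The medium $\gamma$ is \emph{admissible} if $A$ is positive definite and $m_e\neq0$ at each point. It is \emph{non-directional} if either $e=0$ or, at each point, the coefficients of the $\Rm^n$-valued polynomial $\nabla_pm(v,p)$ span a space of dimension at least two.
\end{definition}

For $e\geq1$, the second condition excludes exactly the polynomials of the form $\Phi(v,W\cdot p)$ with $W\in\Rm^n$. Both conditions concern the model only, and not the solutions $u_j$.

\subsection{Gauge transformations}
\label{sec:gauge}

Two media are \emph{gauge equivalent} if there are non-vanishing functions $\rho$ and $\kappa$ such that
\begin{equation}\label{eq:gauge}
 \tilde L(\rho v)=\kappa Lv,\qquad \tilde m[\rho v]=m[v]\qquad\mbox{for all functions } v.
\end{equation}
In that case, $\tilde u_j=\rho u_j$ solves $\tilde L\tilde u_j=0$ and has the same functional as $u_j$. No number of internal functionals can distinguish such media without additional information.

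To measure distances between equivalence classes, we set
\begin{equation}\label{eq:normal}
 \rho_0=|m_e|^{-1/r},\qquad \hat Lv=\frac{L(\rho_0v)}{\rho_0\tr A},\qquad \hat m[v]=m[\rho_0v].
\end{equation}
The \emph{normal form} $\mN(\gamma)$ is the list of the coefficients of $\hat L$, together with those of $\hat m$ if $r$ is even and those of $\hat m^2$ if $r$ is odd. Its value at $x$ is a smooth semialgebraic function of the derivatives of order at most two, at $x$, of $\gamma$ and of the known coefficients.

On a connected open set, two admissible media are gauge equivalent if and only if $\mN(\gamma)=\mN(\tilde\gamma)$. Indeed, \eqref{eq:gauge} gives $\rho^r\tilde m_e=m_e$, so that $\rho=\pm\tilde\rho_0/\rho_0$ and the normal forms agree. Conversely, if they agree, then \eqref{eq:gauge} holds for one of these two choices of $\rho$.

\subsection{Random illuminations and stability estimates}

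A \emph{random illumination} is a Gaussian random element $f=(f_1,\dots,f_J)$ of $C^\infty(\partial X)^J$ such that every nonzero continuous linear functional of $f$ has positive variance. An example is
\[
 f_j=f_j^0+\eps\sum_{i\geq0}2^{-i}\,\xi_{ji}\,\varphi_i,
\]
where $\eps>0$ and the smooth functions $f_j^0$ are arbitrary, $\{\varphi_i\}$ is an orthonormal basis of Laplace eigenfunctions on $\partial X$ ordered by eigenvalue, and the $\xi_{ji}$ are independent standard normal variables. This law does not depend on the medium.

We compare the true medium with all $(\tilde\gamma,\{\tilde u_j\})$ that are defined on a subdomain $Y\subset X$ and satisfy
\begin{equation}\label{eq:apriori}
 \tilde L\tilde u_j=0\ \mbox{ in } Y,\qquad \|(\tilde\gamma,\{\tilde u_j\})\|_{C^k(\bar Y)}\leq\Lambda,\qquad \tilde A\geq\Lambda^{-1}I,\qquad |\tilde m_e|\geq\Lambda^{-1}.
\end{equation}
We set $\tilde H_j=\tilde m[\tilde u_j]$. No boundary condition is imposed on $\tilde u_j$, so the illuminations need not be known to the observer.

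\begin{theorem}\label{thm:main}
Let $n\geq3$ and $J\geq2M+1$. There exist an integer $k$ and $\theta\in(0,1)$, depending only on the type, with the following property.

Let $\gamma\in C^\infty(\bar X;\Rm^M)$ be admissible and non-directional, assume that the Dirichlet problem \eqref{eq:pde} is uniquely solvable, and let $f$ be a random illumination. Then, almost surely, for every Lipschitz domain $Y\subset X$ and every $\Lambda\geq1$, there is a constant $C$ such that \eqref{eq:apriori} implies
\begin{equation}\label{eq:stab}
 \|\mN(\gamma)-\mN(\tilde\gamma)\|_{C^1(\bar Y)}\leq C\Big(\sum_{j=1}^J\|H_j-\tilde H_j\|_{L^1(Y)}\Big)^\theta.
\end{equation}
In particular, if $H_j=\tilde H_j$ in $Y$ for $1\leq j\leq J$, then $\gamma$ and $\tilde\gamma$ are gauge equivalent in $Y$.
\end{theorem}

The exceptional set of illuminations depends on $\gamma$, but not on $\tilde\gamma$. The constant $C$ depends on the model and on $\gamma$, $f$, $Y$ and $\Lambda$.

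\subsection{Linearization}

Let a dot denote the derivative with respect to $\gamma$ in a direction $h$, and let $m'[v]w$ be the derivative of $v\mapsto m[v]$ in the direction $w$. The homogeneous linearized system is
\begin{equation}\label{eq:lin}
 Lw_j+\dot Lu_j=0,\qquad m'[u_j]w_j+\dot m[u_j]=0,\qquad 1\leq j\leq J.
\end{equation}

\begin{theorem}\label{thm:linear}
Under the hypotheses of Theorem \ref{thm:main}, almost surely, every smooth solution $(h,\{w_j\})$ of \eqref{eq:lin} on an open subset of $X$ satisfies $\mN'(\gamma)h=0$ on that set.
\end{theorem}

Both theorems are proved in section \ref{sec:nonlinear}.

\subsection{Example of quadratic functionals}
\label{sec:quadratic}

Consider problems of the form
\begin{equation}\label{eq:quad}
 Lu=\nabla\cdot A\nabla u-\sigma u,\qquad m[u]=B\nabla u\cdot\nabla u+\tau u^2,
\end{equation}
where $A$ and $B$ are symmetric and positive definite for all media under consideration. Such media are admissible and non-directional, with $r=e=2$. Knowledge of the illuminations now removes the gauge, except for the multiplication of the equation by a constant.

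\begin{corollary}\label{cor:quad}
For \eqref{eq:quad}, under the hypotheses of Theorem \ref{thm:main}, the following holds almost surely. Assume \eqref{eq:apriori} with $Y=X$ and $\tilde u_j=f_j$ on $\partial X$, and set $\delta=\sum_j\|H_j-\tilde H_j\|_{L^1(X)}$. Then, for some constant $t>0$,
\[
 \|(\tilde A,\tilde\sigma)-t(A,\sigma)\|_{L^\infty(X)}+\|(\tilde B,\tilde\tau)-(B,\tau)\|_{L^\infty(X)}\leq C\delta^\theta .
\]
Every solution of \eqref{eq:lin} in $C^\infty(\bar X)$ with $w_j=0$ on $\partial X$ satisfies $w_j=0$, $(\dot B,\dot\tau)=0$, and $(\dot A,\dot\sigma)=t(A,\sigma)$ for some constant $t$.
\end{corollary}

\begin{proof}
Set $\hat A=A/\tr A$, $\alpha=\nabla\log\tr A$ and $\beta=\nabla\log\rho_0$. Then
\begin{align*}
 \hat m[v]&=\rho_0^2B(\nabla v+\beta v)\cdot(\nabla v+\beta v)+\rho_0^2\tau v^2,\\
 \hat Lv&=(\nabla+\beta+\alpha)\cdot\hat A(\nabla+\beta)v-(\sigma/\tr A)v.
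\end{align*}
From $\mN(\gamma)$ and its first derivatives, we obtain successively $\rho_0^2B$, $\beta$, $\rho_0^2\tau$, $\hat A$, $\alpha$ and $\sigma/\tr A$ by smooth formulas. We may assume that $\delta$ is small. Integrating $\alpha$ and $\beta$, we deduce from \eqref{eq:stab} that there are constants $s$ and $t$, bounded above and away from zero, such that $(\tilde A,\tilde\sigma)-t(A,\sigma)$ and $(\tilde B,\tilde\tau)-s(B,\tau)$ are $O(\delta^\theta)$ in $L^\infty(X)$.

The function $\tilde u_j-u_j\in H^1_0(X)$ satisfies $L(\tilde u_j-u_j)=(L-t^{-1}\tilde L)\tilde u_j$, which is $O(\delta^\theta)$ in $H^{-1}(X)$. Hence $\tilde u_j-u_j=O(\delta^\theta)$ in $H^1(X)$ and $\tilde H_1-sH_1=O(\delta^\theta)$ in $L^1(X)$. Almost surely $H_1\not\equiv0$, by Lemma \ref{lem:runge} below, and so $s=1+O(\delta^\theta)$.

For the linearized problem, the same formulas and Theorem \ref{thm:linear} give $(\dot A,\dot\sigma)=t(A,\sigma)$ and $(\dot B,\dot\tau)=s(B,\tau)$. Then $Lw_j=0$, so that $w_j=0$ and $sH_1=0$.
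\end{proof}

Here are some instances, with the number $J=2M+1$ in dimension three.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|c}
Data & Unknowns & Functional & $J$\\ \hline
Ultrasound modulated optical data & $A=DI$, $\sigma$ & $D|\nabla u|^2+\eta\sigma u^2$ & $5$\\
Power densities & matrix $A$ & $A\nabla u\cdot\nabla u$ & $13$\\
Magnitudes of current densities & matrix $A$ & $|A\nabla u|^2$ & $13$\\
Power densities, unknown coupling & $A=DI$, $\Gamma$ & $\Gamma D|\nabla u|^2$ & $5$\\
General quadratic functional & $A$, $\sigma$, $B$, $\tau$ & $B\nabla u\cdot\nabla u+\tau u^2$ & $29$
\end{tabular}
\end{center}

In the first line, $\eta$ is known. In the first three lines, $B$ determines $A$, so the constant $t$ is determined as well. All unknowns are then recovered with H\"older stability, and the linearized Dirichlet problem is injective. Whenever that problem is elliptic in the sense of \cite{B-14}, its kernel consists of smooth functions and is therefore trivial. The optimal estimates of \cite{B-14} then hold without a lower-order term and without additional boundary conditions.

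\subsection{Role of the hypotheses}

The following examples concern the uniqueness statement of Theorem \ref{thm:main} on a small ball $Y$.

\subsubsection{Number of functionals}
Let $L=\Delta$ and $m=|p|^{2M}+\sum_{i=1}^M\gamma_iv^{2i}|p|^{2(M-i)}$. Take $\gamma=0$, $J=M$ and $\tilde u_j=2u_j$. With $t_j=u_j^2/|\nabla u_j|^2$, the equations $\tilde H_j=H_j$ read $\sum_i\tilde\gamma_it_j^i=4^{-M}-1$. They have a solution $\tilde\gamma\neq0$ wherever the $t_j$ are finite, nonzero and distinct, and this solution is not gauge equivalent to $\gamma$. Thus at least $M+1$ functionals are needed in general. We do not know whether $M+1$ always suffice.

\subsubsection{Dimension}
Let $n=2$, $L=\nabla\cdot\gamma\nabla$ and $m=\gamma|p|^2$. The conductivity $1/\gamma$ and the stream functions defined by $\nabla\tilde u_j=\gamma\nabla^\perp u_j$ produce the same data for any $J$. Hence the theorem fails in the plane.

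\subsubsection{Directional functionals}
Let $L=\Delta$ and $m=p_1+\gamma v$. For $\gamma=1$, each $H_j$ is harmonic, and thus locally equals $\partial_1\tilde u_j$ for a harmonic function $\tilde u_j$. The inequivalent media $\gamma=1$ and $\tilde\gamma=0$ have the same data for any $J$.

\section{Injectivity results for the formal problem}
\label{sec:formal}

In this section, functions are replaced by their Taylor series at a point. The main result is Theorem \ref{thm:formal}.

\subsection{Differential fields}

A \emph{differential field} $F$ is a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_n$. We call $\partial_1,\dots,\partial_{n-1}$ the \emph{tangential} derivations, and call a subfield tangential if it is stable under them. For a tangential subfield $E$ and a family $S$ in $F$, we denote by $E\langle S\rangle$ the tangential subfield that they generate.

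The family $S$ is \emph{free} over $E$ if its members and all their tangential derivatives are algebraically independent over $E$. We use the following properties of the differential transcendence degree \cite[Chapter II, \S\S 8--9]{K-73}. The elements of $F$ that are not free over $E$ form a tangential subfield $\bar E$, and $\bar{\bar E}=\bar E$. All maximal free subfamilies of $S$ have the same cardinality $\dim(S/E)$, and
\[
 \dim(S\cup S'/E)=\dim(S/E)+\dim(S'/E\langle S\rangle).
\]
Informally, $\dim(S/E)$ is the number of arbitrary functions of $n-1$ variables in $S$. A subfield $F_0$ is \emph{closed} if it is stable under all $n$ derivations and $\bar F_0=F_0$.

Let $\mD=F[\partial_1,\dots,\partial_n]$ be the ring of differential operators over $F$. Elements of $F$ are regarded as operators of order zero, so that $L\lambda$ is the composition $v\mapsto L(\lambda v)$ when it appears in an identity of operators. For a differential subfield $F_0$, the space of K\"ahler differentials of $F$ over $F_0$ is a left $\mD$-module with $\partial_i\,dw=d\,\partial_iw$ \cite{J-69}. Elements of $F$ are algebraically independent over $F_0$ if and only if their differentials are linearly independent over $F$.

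All our differential fields are ordered. An operator of the form \eqref{eq:pde} is \emph{elliptic} if $A$ is positive definite for this order. Its principal symbol $a(\xi)=A\xi\cdot\xi$ then has no nontrivial zero in $F^n$ and is therefore irreducible in $F[\xi]$. Since $n\geq3$, the same is true of its restriction to a hyperplane. Hence
\begin{equation}\label{eq:prime}
 \mbox{the ideal $(a,\ell)\subset F[\xi]$ is prime for every nonzero linear form $\ell$.}
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Let $F_0\subset F$ be closed, let $L$ be elliptic with coefficients in $F_0$, and let $u\in F\setminus F_0$ satisfy $Lu=0$. Then $(u,\partial_nu)$ is free over $F_0$, and the annihilator of $du$ in $\mD$ is $\mD L$.
\end{lemma}

\begin{proof}
We have $L\,du=0$. Modulo $\mD L$, every operator is equal to one of degree at most one in $\partial_n$. Both assertions thus mean that no nonzero operator $Q$ of this form annihilates $du$.

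Suppose that $Q\,du=0$. The principal symbol $q$ of $Q$ has degree at most one in $\xi_n$, so it is not divisible by the irreducible polynomial $a$. The ring $F[\xi]/(a,q)$ therefore has dimension at most $n-2$. Consequently, the differentials $\partial^\alpha du$ with $|\alpha|\leq l$ span a space of dimension $O(l^{n-2})$. The number of tangential derivatives of order at most $l$ grows like $l^{n-1}$. Hence $u$ is not free over $F_0$, that is, $u\in F_0$, a contradiction.
\end{proof}

\subsection{Decoupling of one experiment}

The difficulty of the problem is that the competing medium $z=\tilde\gamma$ may depend on all the solutions $u_j$. As in control theory, we view $x_n$ as time and $z$ as a control. Each experiment has a state $s_j$ with four components, namely the Cauchy data of $u_j$ and of $\tilde u_j$. At most $M$ experiments can successively constrain the control. Their states contain at most $4M$ free functions, which is less than the $2J$ free Cauchy data of the true solutions. The next proposition deduces that some $u_j$ becomes independent of $z$ once the unconstrained time derivatives of $z$ are replaced by indeterminates.

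\begin{proposition}\label{prop:decouple}
Let $K\subset F$ be differential fields, $z\in F^M$, and $s_1,\dots,s_J\in F^4$ with $J\geq2M+1$. Let $y_j$ consist of the first two entries of $s_j$. Assume that $(y_1,\dots,y_J)$ is free over $K$ and that
\begin{equation}\label{eq:state}
 \partial_ns_j\in K\langle s_j,z\rangle^4,\qquad 1\leq j\leq J.
\end{equation}
Then there exist an index $j$, a tangential subfield $E^+\subset F$ containing $K$, $z$ and $s_j$, and a polynomial ring $\mR$ over $E^+$ with $n$ commuting derivations, such that:

(i) the derivations of $\mR$ agree with those of $F$ on $K$ and on $s_j$, and the tangential ones agree on $E^+$;

(ii) the identity of $E^+$ extends to a homomorphism $\pi:\mR\to F$ that commutes with all derivations;

(iii) the fraction field $F^*$ of $\mR$ has a closed subfield $F_0$ that contains $K$ and $z$, but not both entries of $y_j$.
\end{proposition}

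\begin{proof}
\emph{Choice of $j$.} For $I\subset\{1,\dots,J\}$, let $E_I=K\langle s_i,\ i\in I\rangle$. Starting from $I=\emptyset$, we add one index at a time as long as some index strictly decreases $\dim(z/E_I)$. The process stops with $|I|\leq M$ and
\begin{equation}\label{eq:greedy}
 \dim(z/E_I\langle s_j\rangle)=\dim(z/E_I)\qquad\mbox{for all } j.
\end{equation}
The family $(s_i)_{i\in I}$ has dimension at most $4M<2J$ over $K$. Hence there is an index $j$ and an entry $y$ of $y_j$ that is free over $E_I$. We set $E=E_I\langle s_j\rangle$ and $E^+=E\langle z\rangle$. By \eqref{eq:state},
\begin{equation}\label{eq:incl}
 \partial_nE\subset E^+,\qquad \partial_nE_I\subset E_I\langle z\rangle.
\end{equation}
Let $t$ be a maximal subfamily of $z$ that is free over $E$. By \eqref{eq:greedy}, it is also a maximal free subfamily over $E_I$.

\emph{Construction of $\mR$.} Complete $t$ and its tangential derivatives to an ordinary transcendence basis $T$ of $E^+$ over $E$. Let
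\[
 \mR=E^+[\tau^{(l)}:\ \tau\in T,\ l\geq1],
\]
with new indeterminates $\tau^{(l)}$, and write $\tau^{(0)}=\tau$. Since $E^+$ is algebraic over $E(T)$, a derivation of $\mR$ is determined by its values on $E$ and on the $\tau^{(l)}$, $l\geq0$, and the latter values may be prescribed freely. We define $D$ by $D=\partial_n$ on $E$, which is possible by \eqref{eq:incl}, and by $D\tau^{(l)}=\tau^{(l+1)}$. For $i<n$, we extend $\partial_i$ from $E^+$ to $\mR$ by $\partial_i\tau^{(l)}=D^l(\partial_i\tau)$.

The derivation $[D,\partial_i]$ vanishes on $E$ and on every $\tau^{(l)}$, so it is zero. For $i,i'<n$, the derivation $[\partial_i,\partial_{i'}]$ vanishes on $E^+$ and commutes with $D$, so it is zero too. We take $D$ as the $n$th derivation of $\mR$, and (i) holds.

Set $\pi(\tau^{(l)})=\partial_n^l\tau$. The identity $\pi D=\partial_n\pi$ holds on $E$ and on every $\tau^{(l)}$, and therefore on $\mR$. It follows that $\pi\partial_i=\partial_i\pi$ holds on every $\tau^{(l)}$ as well as on $E^+$. This proves (ii).

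\emph{Construction of $F_0$.} In $F^*$, let $G=E_I\langle D^lt,\ l\geq0\rangle$ and $F_0=\bar G$. By the choice of $t$, the field $F_0$ contains $z$. Then $DG\subset F_0$ by \eqref{eq:incl}. Let $w\in F_0$, and let $\Phi$ be a nonzero polynomial over $G$ of least degree that vanishes on the tangential derivatives $\partial^\alpha w$. Applying $D$ to this relation gives
\[
 \sum_\alpha\Phi_\alpha\,\partial^\alpha(Dw)\in F_0,
\]
where the $\Phi_\alpha\in F_0$ are the values of the partial derivatives of $\Phi$. They are not all zero, by minimality. Thus $Dw\in\bar F_0=F_0$, and $F_0$ is closed.

Finally, the tangential derivatives of the $D^lt$ are distinct members of the family $\{\tau^{(l)}\}$. So $(D^lt)_{l\geq0}$ is free over $E$. As $y\in E$ is free over $E_I$, the whole family $(y,(D^lt)_{l\geq0})$ is free over $E_I$. Hence $y$ is free over $G$, that is, $y\notin F_0$.
\end{proof}

\subsection{Rigidity of a decoupled experiment}

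For functions of $\xi$ with coefficients in $F$, we use the bracket
\[
 \{a,\ell\}=\sum_{i=1}^n\big(\partial_{\xi_i}a\,\partial_i\ell-\partial_{\xi_i}\ell\,\partial_ia\big),
\]
where $\partial_i$ acts on the coefficients. For $\ell=V\cdot\xi$, the condition $\{a,\ell\}\in(a,\ell)$ says that the integral curves of $V$ have no shear in the conformal structure defined by $A$.

In this subsection, $F_0\subset F$ is closed, $L$ is elliptic over $F_0$, and $m$ is a non-directional polynomial over $F_0$ with $m_e\neq0$. We fix $u\in F\setminus F_0$ with $Lu=0$. By Lemma \ref{lem:dichotomy}, the $\partial^\alpha u$ with $\alpha_n\leq1$ are algebraically independent over $F_0$.

\begin{lemma}\label{lem:shear}
Let $e\geq1$, $V=\nabla_pm(u,\nabla u)$ and $\ell(\xi)=V\cdot\xi$. Then $\ell\neq0$ and $\{a,\ell\}\notin(a,\ell)$.
\end{lemma}

\begin{proof}
We have $V\neq0$ since $u$ and the $\partial_iu$ are algebraically independent. Suppose that $\{a,\ell\}\in(a,\ell)$. Let $G$ be the algebraic closure of $F_0(u,\nabla u)$, and let $\xi\in G^n\setminus\{0\}$ satisfy $a(\xi)=\ell(\xi)=0$. With $m_{pp}$ the Hessian of $m$ in $p$, evaluated at $(u,\nabla u)$, the equation $\{a,\ell\}(\xi)=0$ gives
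\[
 \nabla^2u:(A\xi\otimes m_{pp}\xi)\in G.
\]
Now $A:\nabla^2u\in G$, and the second derivatives of $u$ other than $\partial_n^2u$ are algebraically independent over $G$. So the symmetric part of $A\xi\otimes m_{pp}\xi$ is a multiple of $A$. Its rank is at most $2<n$. It therefore vanishes, and $m_{pp}\xi=0$.

The restriction of $a$ to the hyperplane $\{\ell=0\}$ is a non-degenerate form in at least two variables, so its null vectors over $G$ span the hyperplane. It follows that each $\partial_{p_i}V$ is parallel to $V$. Choose $i$ with $V_i\neq0$ and set $W=V/V_i$. As a rational function of $(u,\nabla u)$, the vector $W$ does not depend on $\nabla u$, so $W\in F_0(u)^n$.

The form $\ell_W=W\cdot\xi$ also satisfies $\{a,\ell_W\}\in(a,\ell_W)$. Let $G'$ be the algebraic closure of $F_0(u)$. For nonzero $\xi$ over $G'$ with $a(\xi)=\ell_W(\xi)=0$, we obtain
\[
 (A\xi\cdot\nabla u)(\partial_uW\cdot\xi)\in G',
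\]
and hence $\partial_uW\cdot\xi=0$. As before, $\partial_uW$ is parallel to $W$. Since $W_i=1$, we get $\partial_uW=0$. Thus $\nabla_pm$ is a scalar polynomial times a fixed vector $W\in F_0^n$, contrary to the assumption on $m$.
\end{proof}

The presence of shear has the following consequence, which is proved in the appendix.

\begin{lemma}\label{lem:division}
Let $L_1,L_2\in\mD$ be elliptic and let $a$ be the principal symbol of $L_1$. Let $P\in\mD$ have order one, with a principal symbol $\ell$ such that $\{a,\ell\}\notin(a,\ell)$. Let $P'$ and $L_3$ have orders at most one and two, respectively. Assume either that $L_1=L_2$, or that $L_3=0$ and $P'\neq0$. Suppose that $\phi$ and $\chi$ are elements of a left $\mD$-module, that the annihilator of $\chi$ is $\mD L_2$, and that
\[
 P\phi=P'\chi,\qquad L_1\phi=L_3\chi.
\]
Then $P'=P\lambda$ and $L_1\lambda-L_3=\kappa L_2$ for some $\lambda,\kappa\in F$.
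\end{lemma}

In the next statement, $\tilde m$ and $\dot m$ are polynomials of the same form as $m$, and identities in $v$ are identities of polynomials in the indeterminates $(v,\nabla v)$.

\begin{proposition}\label{prop:rigid}
(a) Let $\tilde L$ and $\tilde m$ have coefficients in $F_0$, with $\tilde L$ elliptic. If $\tilde u\in F$ satisfies $\tilde L\tilde u=0$ and $\tilde m[\tilde u]=m[u]$, then there are nonzero $\lambda,\kappa\in F$ such that
\begin{equation}\label{eq:rigid}
 L\lambda=\kappa\tilde L,\qquad m[\lambda v]=\tilde m[v].
\end{equation}

(b) Let $\dot L$ and $\dot m$ have coefficients in $F_0$, with $\dot L$ of order at most two. If $w\in F$ satisfies $Lw+\dot Lu=0$ and $m'[u]w+\dot m[u]=0$, then there are $\lambda,\kappa\in F$ such that
\begin{equation}\label{eq:rigidlin}
 \dot L+L\lambda=\kappa L,\qquad \dot m[v]+m'[v](\lambda v)=0.
\end{equation}

In both cases, $\lambda$ and $\kappa$ are rational expressions in the leading coefficients of the operators, the coefficients of the polynomials, $u$, $\nabla u$, and $(\tilde u,\nabla\tilde u)$ or $(w,\nabla w)$.
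\end{proposition}

\begin{proof}
(a) Since $m[u]\notin F_0$, we have $\tilde u\notin F_0$. By Lemma \ref{lem:dichotomy}, the annihilator of $d\tilde u$ is $\mD\tilde L$.

If $e=0$, then $m=\mu v^r$ and $\tilde m=\tilde\mu v^r$. The quotient $\lambda=u/\tilde u$ satisfies $\lambda^r=\tilde\mu/\mu$, so it belongs to $F_0$. The operator $L\lambda$ then annihilates $d\tilde u$, and \eqref{eq:rigid} follows.

Let $e\geq1$, and consider the operators $P=m'[u]$ and $\tilde P=\tilde m'[\tilde u]$. Taking differentials, we find
\[
 P\,du=\tilde P\,d\tilde u,\qquad L\,du=0.
\]
The principal symbol of $P$ is the form $\ell$ of Lemma \ref{lem:shear}. Also $P\,du\neq0$, so $\tilde P\neq0$. Lemma \ref{lem:division} gives $\tilde P=P\lambda$ and $L\lambda=\kappa\tilde L$. In particular, $\lambda\neq0$ is the ratio of the principal symbols of $\tilde P$ and $P$, and $\kappa=\lambda A_{nn}/\tilde A_{nn}$.

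The first-order terms of $\lambda^{-1}L\lambda=(A_{nn}/\tilde A_{nn})\tilde L$ show that $A\nabla\lambda/\lambda\in F_0^n$. Thus $\partial_1\lambda\in F_0\lambda$, and $\lambda\in F_0$ because $F_0$ is closed. Now $\psi=u-\lambda\tilde u$ satisfies $L\psi=0$ and $P\,d\psi=0$. Since $P\notin\mD L$, Lemma \ref{lem:dichotomy} shows that $\psi\in F_0$. The relation $m[\lambda\tilde u+\psi]=\tilde m[\tilde u]$ therefore has coefficients in $F_0$, over which $\tilde u$ and the $\partial_i\tilde u$ are algebraically independent. Hence $m[\lambda v+\psi]=\tilde m[v]$ identically. The homogeneous part of degree $r$ is the second identity in \eqref{eq:rigid}.

(b) If $e=0$, then $w=\lambda u$ with $\lambda=-\dot\mu/(r\mu)\in F_0$. The operator $\dot L+L\lambda$ annihilates $du$, and \eqref{eq:rigidlin} follows.

If $e\geq1$, taking differentials gives $P\,dw=P'du$ and $L\,dw=-\dot L\,du$, where $P'$ has order at most one. Lemma \ref{lem:division} yields $P'=P\lambda$ and $\dot L+L\lambda=\kappa L$. The second-order terms give $\kappa-\lambda=\dot A_{nn}/A_{nn}\in F_0$. The first-order terms then give $\nabla\lambda\in F_0^n$, so $\lambda\in F_0$. The element $\psi=w-\lambda u$ satisfies $L\psi=0$ and $P\,d\psi=0$, so $\psi\in F_0$. Hence $\dot m[v]+m'[v](\lambda v+\psi)=0$ identically, and we take the part of degree $r$.

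The last assertion follows from the formulas obtained for $\lambda$ and $\kappa$.
\end{proof}

\subsection{Uniqueness for formal power series}

Let $\Km$ be a real closed field. A series in $\Km[[x]]=\Km[[x_1,\dots,x_n]]$ with positive constant term has a unique root of each order with positive constant term. The normal form \eqref{eq:normal} is thus defined for formal media that are admissible at the origin.

\begin{theorem}\label{thm:formal}
Let $\gamma$ and the known coefficients be series in $\Km[[x]]$, admissible and non-directional at the origin, and let $\Km_0$ be the field generated by their Taylor coefficients. Let $J\geq2M+1$, and let $u_1,\dots,u_J\in\Km[[x]]$ satisfy $Lu_j=0$. Assume that the numbers
\[
 y_{j\alpha}=\partial^\alpha u_j(0),\qquad 1\leq j\leq J,\quad \alpha_n\leq1,
\]
are algebraically independent over $\Km_0$.

(a) If series $\tilde\gamma$, admissible at the origin, and $\tilde u_j$ satisfy $\tilde L\tilde u_j=0$ and $\tilde m[\tilde u_j]=m[u_j]$ for all $j$, then $\mN(\tilde\gamma)=\mN(\gamma)$.

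(b) If series $h$ and $w_j$ satisfy \eqref{eq:lin}, then $\mN'(\gamma)h=0$.
\end{theorem}

\begin{proof}
Let $K\subset F$ be the fraction fields of $\Km_0[[x]]$ and $\Km[[x]]$. We order $F$ by declaring a series positive when its first nonzero coefficient, in the graded lexicographic order, is positive. The leading principal minors of $A$ and $\tilde A$ are then positive, so $L$ and $\tilde L$ are elliptic.

We first check that $(u_j,\partial_nu_j)_{1\leq j\leq J}$ is free over $K$. For $\alpha_n\leq1$, let $v_\alpha\in\Km_0[[x]]$ be the solution of $Lv_\alpha=0$ with $\partial^\beta v_\alpha(0)=\delta_{\alpha\beta}$ for $\beta_n\leq1$. It vanishes to order $|\alpha|$, and $u_j=\sum_\alpha y_{j\alpha}v_\alpha$. Suppose that a polynomial $\Phi$ over $\Km_0[[x]]$ vanishes on the $\partial^\beta u_j$ with $\beta_n\leq1$ and $|\beta|\leq l$. Each Taylor coefficient of this identity is a polynomial relation over $\Km_0$ among finitely many $y_{j\alpha}$, and so is trivial. The identity thus persists if $y_{j\alpha}$ is replaced by $0$ for $|\alpha|>l$ and by any rational number for $|\alpha|\leq l$. The matrix $(\partial^\beta v_\alpha)_{|\alpha|,|\beta|\leq l}$ is the identity at the origin and is invertible over $K$. After an invertible linear change of variables, $\Phi$ therefore vanishes at all rational points. Hence $\Phi=0$.

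(a) We set $z=\tilde\gamma$ and $s_j=(u_j,\partial_nu_j,\tilde u_j,q_j)$, where $q_j=(\tilde A\nabla\tilde u_j)_n$. The equation $Lu_j=0$ expresses $\partial_n^2u_j$ as an element of $K\langle s_j\rangle$. The definition of $q_j$ and the equation $\tilde L\tilde u_j=0$ read
\begin{equation}\label{eq:CK}
 \partial_n\tilde u_j=\frac{q_j-\sum_{i<n}\tilde A_{ni}\partial_i\tilde u_j}{\tilde A_{nn}},\qquad
 \partial_nq_j=-\sum_{i<n}\partial_i(\tilde A\nabla\tilde u_j)_i-\tilde b\cdot\nabla\tilde u_j-\tilde c\tilde u_j.
\end{equation}
Thus \eqref{eq:state} holds. Let $j$, $E^+$, $\mR$, $F^*$ and $F_0$ be given by Proposition \ref{prop:decouple}. The field $F^*$ is purely transcendental over $E^+$, so the order of $E^+$ extends to it. By (i), the equations $Lu_j=0$, \eqref{eq:CK} and $\tilde m[\tilde u_j]=m[u_j]$ remain valid in $F^*$. By (iii), the coefficients of $L$, $\tilde L$, $m$ and $\tilde m$ belong to $F_0$, while $u_j\notin F_0$.

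Proposition \ref{prop:rigid}, applied in $F^*$, gives \eqref{eq:rigid} with $\lambda,\kappa\in E^+$. These are finitely many identities between elements of $\mR$. Applying $\pi$, we obtain \eqref{eq:rigid} in $F$. In particular $\tilde m_e=\lambda^rm_e$, so that $\lambda^{2r}=(\rho_0/\tilde\rho_0)^{2r}$. As $F$ is ordered, $\lambda=\pm\rho_0/\tilde\rho_0$, and the normal forms agree.

(b) We argue in the same way with $z=h$ and
\[
 s_j=\big(u_j,\ \partial_nu_j,\ w_j,\ (A\nabla w_j+\dot A\nabla u_j)_n\big),
\]
and obtain \eqref{eq:rigidlin} in $F$. Since $\dot m_e+r\lambda m_e=0$ and $\kappa=\lambda+\dot A_{nn}/A_{nn}$, both $\lambda$ and $\kappa$ are power series. So $(\dot L,\dot m)$ is the derivative at $\eps=0$ of the pair formed by $(1+\eps\kappa)L(1-\eps\lambda)$ and $v\mapsto m[(1-\eps\lambda)v]$. The normal form of this pair does not depend on $\eps$.
\end{proof}

\section{Uniqueness and stability for the nonlinear inverse problem}
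\label{sec:nonlinear}

It is enough to prove Theorems \ref{thm:main} and \ref{thm:linear} for $J=2M+1$, which we now assume.

\subsection{Derivatives of random solutions}

For an integer $l$ and $x\in\bar X$, let
\[
 y(x)=\big(\partial^\alpha u_j(x):\ 1\leq j\leq J,\ |\alpha|\leq l,\ \alpha_n\leq1\big)\in\Rm^N.
\]
The following is a form of the Runge approximation property; compare \cite{A-22,BU-13}.

\begin{lemma}\label{lem:runge}
For each $l$, the random vector $y(x)$ has a density bounded by $C\exp(-|y|^2/C)$, with $C$ independent of $x\in\bar X$.
\end{lemma}

\begin{proof}
The vector $y(x)$ is Gaussian, and its mean and covariance are continuous on $\bar X$. It suffices to show that the covariance is invertible at each $x$. By the definition of a random illumination, this amounts to the following: if a polynomial $Q(\xi)$ has degree at most one in $\xi_n$, and the distribution $Q(\partial)\delta_x$ annihilates all solutions of $Lu=0$ in $C^\infty(\bar X)$, then $Q=0$.

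Extend $L$ to a smooth elliptic operator on a connected open neighborhood $X'$ of $\bar X$. Its transpose $L^t$ is a real second-order elliptic operator and has the unique continuation property. By Malgrange's theorem \cite[Chapter III]{M-56}, $L$ then maps $C^\infty(X')$ onto itself. A compactly supported distribution that annihilates its kernel is therefore of the form $L^tT$, with $T$ compactly supported in $X'$. If $L^tT=Q(\partial)\delta_x$, unique continuation in $X'\setminus\{x\}$ shows that $T$ is supported at $x$. If $T\neq0$, the leading part of $Q$ is then a nonzero multiple of $A(x)\xi\cdot\xi$, which has degree two in $\xi_n$. Hence $T=0$ and $Q=0$.
\end{proof}

\subsection{Reduction to finitely many derivatives}

Let $l\geq3$. We now regard the derivatives of order at most $l$ at a point as independent real variables. Let $\omega$ be the list of such derivatives of $\gamma$ and of the known coefficients, and let $y\in\Rm^N$ be as above. For admissible $\omega$, the equations $\partial^\alpha(Lu_j)=0$, $|\alpha|\leq l-2$, determine the other derivatives of $u_j$ of order at most $l$ from $(\omega,y)$.

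A \emph{competitor} $\zeta$ is a list of derivatives of order at most $l$ of $(\tilde\gamma,\{\tilde u_j\})$ that is admissible and satisfies $\partial^\alpha(\tilde L\tilde u_j)=0$ for $|\alpha|\leq l-2$. The error in the data and the gap between the normal forms at the point are
\[
 \mE(\omega,y,\zeta)=\max_{j,\ |\alpha|\leq l-1}|\partial^\alpha(H_j-\tilde H_j)|,\qquad
 \mG(\omega,\zeta)=|\mN(\gamma)-\mN(\tilde\gamma)|.
\]
These are continuous semialgebraic functions that depend only on $l$ and on the type. Let $Z(\omega)$ be the set of $y$ for which some competitor satisfies $\mE=0$ and $\mG\neq0$.

\begin{lemma}\label{lem:finite}
There is $l\geq3$, depending only on the type, such that $Z(\omega)$ has empty interior for every admissible and non-directional $\omega$.
\end{lemma}

\begin{proof}
We use an ultrapower, as in \cite{BDLD-79}. Suppose that for each $l$, some $Z(\omega_l)$ has an interior point. The field $\Qm(\omega_l)$ is countable, so we can choose $y_l\in Z(\omega_l)$ with entries algebraically independent over it. Let $\zeta_l$ be a competitor with $\mE=0$ and $\mG\neq0$.

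Let $\Km$ be the ultrapower of $\Rm$ along a non-principal ultrafilter on the indices $l$. It is a real closed field. Each fixed derivative appears in $(\omega_l,y_l,\zeta_l)$, or is determined by it, for all large $l$, and so defines an element of $\Km$. We thus obtain known coefficients and series $\gamma$, $u_j$, $\tilde\gamma$, $\tilde u_j$ in $\Km[[x]]$. By \L o\'s's theorem, both media are admissible at the origin, $\gamma$ is non-directional there, and $Lu_j=0$, $\tilde L\tilde u_j=0$, $m[u_j]=\tilde m[\tilde u_j]$.

Denote by $\omega^*$ and $y^*$ the resulting infinite lists. Suppose that $\Phi(\omega^*,y^*)=0$ for a polynomial $\Phi$ with integer coefficients. Then $\Phi(\omega_l,y_l)=0$ for a set of $l$ in the ultrafilter. For these $l$, the polynomial $\Phi(\omega_l,\cdot)$ is zero, and hence so is $\Phi(\omega^*,\cdot)$. The entries of $y^*$ are thus algebraically independent over $\Km_0=\Qm(\omega^*)$.

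Theorem \ref{thm:formal}(a) shows that the normal forms agree at the origin. Hence $\mG(\omega_l,\zeta_l)=0$ for a set of $l$ in the ultrafilter, a contradiction.
\end{proof}

We fix this $l$ and make the statement quantitative. For $0<\eps<1$, let $\Omega_\eps$ be the set of $\omega$ with $|\omega|\leq\eps^{-1}$, $A\geq\eps I$ and $|m_e|\geq\eps$. If $e\geq1$, we also require that the squares of the $2\times2$ minors of the matrix of coefficients of $\nabla_pm$ add up to at least $\eps$. The set $\Omega_\eps$ is compact, and its elements are admissible and non-directional. Let $Z(\omega,\eps,\delta)$ be the set of $y$ with $|y|\leq\eps^{-1}$ for which some competitor satisfies
\begin{equation}\label{eq:bad}
 |\zeta|\leq\eps^{-1},\qquad \tilde A\geq\eps I,\qquad |\tilde m_e|\geq\eps,\qquad \mE\leq\delta,\qquad \mG\geq\eps.
\end{equation}

\begin{lemma}\label{lem:volume}
There are $\nu\geq1$, $\eps_0>0$ and $C$, depending only on the type, such that
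\[
 |Z(\omega,\eps,\eps^\nu)\cap Q|\leq C\eps
\]
for all $\eps<\eps_0$, all $\omega\in\Omega_\eps$ and all unit cubes $Q\subset\Rm^N$.
\end{lemma}

\begin{proof}
Fix $\eps$. We claim that for small $\delta>0$, no set $Z(\omega,\eps,\delta)$ with $\omega\in\Omega_\eps$ contains a closed ball of radius $\eps$. Otherwise, there are $\delta_i\to0$, $\omega_i\to\omega\in\Omega_\eps$, and such balls with centers $y_i\to y$. For $|y'|\leq\eps$, take competitors for $y_i+y'$ satisfying \eqref{eq:bad}. A subsequence converges to a competitor for $(\omega,y+y')$ with $\mE=0$ and $\mG\geq\eps$. Then $Z(\omega)$ contains a ball, contrary to Lemma \ref{lem:finite}.

The supremum of the $\delta\leq1$ with this property is a positive function of $\eps$. It is semialgebraic by the Tarski--Seidenberg theorem, and so exceeds some power $\eps^\nu$ for small $\eps$ \cite[Chapter 2]{BCR-98}. Every point of $Z(\omega,\eps,\eps^\nu)$ is then within distance $\eps$ of the boundary of that set.

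By the same theorem, the condition $y\in Z(\omega,\eps,\delta)$ is a Boolean combination of sign conditions on a fixed finite list of polynomials in $(\omega,\eps,\delta,y)$. For given $(\omega,\eps,\delta)$, the boundary lies in the zero set of the product of those polynomials that are not identically zero in $y$. Finally, the $\eps$-neighborhood of the zero set of a nonzero polynomial meets a unit cube in a set of measure at most $C\eps$, where $C$ depends only on the dimension and the degree \cite{W-93}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $k=l+1$. Let $\omega(x)$ be the list of derivatives of the true medium and of the known coefficients at $x$. For small $\eps$, we have $\omega(x)\in\Omega_\eps$ for all $x\in\bar X$. Define the random set
\[
 X_\eps=\{x\in X:\ y(x)\in Z(\omega(x),\eps,\eps^\nu)\}.
\]
Lemmas \ref{lem:runge} and \ref{lem:volume}, summed over unit cubes, show that each point belongs to $X_\eps$ with probability at most $C\eps$. By Fubini's theorem, the sum of $\eps^{-1/2}|X_\eps|$ over small dyadic $\eps$ has finite expectation. Almost surely, there is thus a constant $C_f$ such that
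\begin{equation}\label{eq:Xeps}
 |X_\eps|\leq C_f\,\eps^{1/2}\qquad\mbox{for all small dyadic }\eps.
\end{equation}
We fix such an illumination. The rest of the argument is deterministic.

Assume \eqref{eq:apriori} and set $\delta=\max_j\|H_j-\tilde H_j\|_{C^{l-1}(\bar Y)}$. Let $\eps$ be dyadic and small, depending only on the model, $\gamma$, $f$ and $\Lambda$. Then $|y(x)|\leq\eps^{-1}$, and the derivatives of $(\tilde\gamma,\{\tilde u_j\})$ at any $x\in Y$ form a competitor satisfying the first three conditions in \eqref{eq:bad}. If $\delta\leq\eps^\nu$, the fourth condition holds too, and therefore
\[
 |\mN(\gamma)-\mN(\tilde\gamma)|<\eps\qquad\mbox{in } Y\setminus X_\eps.
\]
The left-hand side is bounded on $Y$, so \eqref{eq:Xeps} shows that its integral is at most $C\eps^{1/2}$. We choose $\eps$ comparable to $\delta^{1/\nu}$, or let $\eps\to0$ if $\delta=0$, and obtain
\[
 \|\mN(\gamma)-\mN(\tilde\gamma)\|_{L^1(Y)}\leq C\delta^{1/(2\nu)}.
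\]
When $\delta$ is not small, this inequality holds trivially.

We conclude with the interpolation inequality on a Lipschitz domain,
\[
 \|w\|_{C^{i-1}(\bar Y)}\leq C\|w\|_{C^i(\bar Y)}^{1-\frac1{n+i}}\|w\|_{L^1(Y)}^{\frac1{n+i}}.
\]
We apply it to $\mN(\gamma)-\mN(\tilde\gamma)$ with $i=2$ and to $H_j-\tilde H_j$ with $i=l$. In both cases, the $C^i$ norm is bounded by \eqref{eq:apriori}. This gives \eqref{eq:stab} with $\theta^{-1}=2\nu(n+2)(n+l)$. The uniqueness statement follows from section \ref{sec:gauge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix $x\in X$. The Taylor coefficients at $x$ of $\gamma$ and of the known coefficients generate a countable field $\Km_0\subset\Rm$. By Lemma \ref{lem:runge}, applied for every order, the numbers $\partial^\alpha u_j(x)$ with $\alpha_n\leq1$ are almost surely algebraically independent over $\Km_0$. Almost surely, this holds at all points of a countable dense subset of $X$. At each such point where $(h,\{w_j\})$ is defined, Theorem \ref{thm:formal}(b) with $\Km=\Rm$ shows that $\mN'(\gamma)h$ vanishes. The result follows by continuity.
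\end{proof}

\appendix
\section{Division by a first-order operator}

We prove Lemma \ref{lem:division}. Formally, $\phi=P^{-1}P'\chi$. The idea is that the symbol of $P^{-1}P'$ satisfies a transport equation on the cone $\{a=0\}$, and that the condition $\{a,\ell\}\notin(a,\ell)$ prevents it from having a pole along $\{\ell=0\}$.

\subsection{Elimination of the unknowns}

Let $\Psi$ be the ring of formal pseudo-differential operators $W=\sum_{i\leq i_0}w_i(\xi)$, where $w_i\in F[\xi,1/\ell]$ is homogeneous of degree $i$, with the usual product
\[
 WW'=\sum_\alpha\frac1{\alpha!}\,(\partial_\xi^\alpha W)(\partial^\alpha W').
\]
It contains $\mD$, with $\xi_i$ standing for $\partial_i$. The leading term of a product is the product of the leading terms. An element whose leading term is a power of $\ell$ is invertible, by a Neumann series.

Set $C_0=L_1$ and $C_{i+1}=[P,C_i]$. By induction, $C_i$ has order at most two and $P^iL_1-C_i\in\mD P$. The operators of order at most two form a finite dimensional left vector space over $F$, so the $C_i$ are linearly dependent. We thus find $Q=P^N+\sum_{i<N}c_iP^i$, with $c_i\in F$, and $S\in\mD$ such that $QL_1=SP$. Then
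\[
 (SP'-QL_3)\chi=SP\phi-QL_1\phi=0,
\]
so that $SP'-QL_3\in\mD L_2$. In $\Psi$, we have $S=QL_1P^{-1}$ and $Q$ is invertible. Therefore
\begin{equation}\label{eq:elim}
 L_1W-L_3\in\Psi L_2,\qquad W=P^{-1}P'.
\end{equation}

If $L_3=0$ and $P'\neq0$, the leading term in \eqref{eq:elim} shows that the principal symbol of $L_2$ divides the product of $a$, a power of $\ell$, and the principal symbol of $P'$. Being irreducible of degree two, it is proportional to $a$. After multiplying $L_2$ on the left by an element of $F$, we may thus assume in both cases of the lemma that $G=L_1-L_2$ has order at most one.

If an element of $\Psi L_2$ has order at most $i$, then its term of degree $i$ is divisible by $a$ in $F[\xi,1/\ell]$. A polynomial with this property is divisible by $a$ in $F[\xi]$. The term of degree two in \eqref{eq:elim} thus shows that the second-order part of $L_3$ is a multiple of $a$. Subtracting a multiple of $L_2$ from $L_3$ affects neither \eqref{eq:elim} nor the form of the conclusion, so we may assume that $L_3$ has order at most one. We rewrite \eqref{eq:elim} as
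\begin{equation}\label{eq:transport}
 [L_1,W]+WG-L_3\in\Psi L_2.
\end{equation}

\subsection{Removal of the poles}

Let $\ell'$, $g_1$ and $l_1$ be the terms of degree one of $P'$, $G$ and $L_3$. The left-hand side of \eqref{eq:transport} has order at most one, and its term of degree one is
\[
 \Big\{a,\frac{\ell'}{\ell}\Big\}+\frac{\ell'g_1}{\ell}-l_1.
\]
This term is divisible by $a$. Multiplying by $\ell^2$ and reducing modulo $\ell$, we obtain $\ell'\{a,\ell\}\in(a,\ell)$. By \eqref{eq:prime} and the hypothesis on $\ell$, it follows that $\ell'\in(a,\ell)$. Thus $\ell'=\lambda\ell$ and $P'=P\lambda+\mu$ for some $\lambda,\mu\in F$.

We now have $W=\lambda+W'$ with $W'=P^{-1}\mu$. Set $L_3'=L_3-L_1\lambda+\lambda L_2$, a differential operator of order at most one. Then \eqref{eq:transport} becomes
\[
 [L_1,W']+W'G-L_3'\in\Psi L_2.
\]
The first two terms have order at most zero. The first-order part of $L_3'$ is therefore divisible by $a$, so it vanishes and $L_3'\in F$. The term of degree zero,
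\[
 \Big\{a,\frac{\mu}{\ell}\Big\}+\frac{\mu g_1}{\ell}-L_3',
\]
is then divisible by $a$. As before, this gives $\mu\{a,\ell\}\in(a,\ell)$, so that $\mu=0$. Finally, $L_3'\in F$ is divisible by $a$, so $L_3'=0$. We have shown that $P'=P\lambda$ and $L_1\lambda-L_3\in FL_2$, which proves the lemma. \qed

\end{document}
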